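\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\wt}{\mathbf{w}}
\newcommand{\Profit}{\mathbf{p}}
\newcommand{\polyI}{|\mathcal{I}|^{\Oh(1)}}
\newcommand{\MAS}{\textnormal{\textsc{MAS/MaxST}}}
\DeclareMathOperator{\Inv}{Inv}

\title{\textsc{Acyclic Subgraphs Above a Spanning Tree via Potentials}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding, in an edge-weighted digraph, an acyclic subgraph that outweighs a maximum spanning tree by at least $k$.
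Khargeliia and Sagunov recently solved it in time $2^{k^{\Oh(1)}}\cdot\polyI$ for positive integer weights, and in time $n^{k^{\Oh(1)}}\cdot\polyI$ for rational weights that are at least one.
Their two proofs are largely separate. The first relies on flow augmentation and the second on the theory of perfect graphs.

We give one short proof of both theorems, with better bounds:
\begin{itemize}
\item $2^{\Oh(k\log k)}\cdot\polyI$ for integer weights;
\item $n^{\Oh(k)}\cdot\polyI$ for rational weights.
\end{itemize}
The algorithm never guesses which tree edges to delete. It looks for lower bounds on the number of deleted edges in each fundamental cycle, and a linear program then chooses the edges. Apart from textbook facts on total unimodularity and negative cycles, the proof is self-contained.
\end{abstract}

\section{Introduction}

\textsc{Maximum Acyclic Subgraph} (\textsc{MAS}) asks for a heaviest set of edges of a weighted digraph that contains no directed cycle.
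The complement of such a set is a lightest \emph{feedback arc set}, so the problem is $\mathsf{NP}$-hard~\cite{Karp}.
It does have easy lower bounds on the optimum, and one may ask how hard it is to exceed such a guarantee by $k$~\cite{MRS}.
For integer weights, exceeding half of the total weight is fixed-parameter tractable ($\mathsf{FPT}$)~\cite{GKSY}.
The same holds for the Poljak--Turz\'{\i}k bound in unweighted oriented graphs~\cite{CGJ,MPSS}.

Khargeliia and Sagunov~\cite{KS} introduced a parameterization above another guarantee.
A spanning tree of the underlying undirected graph is acyclic however its edges are directed, so the optimum is at least the weight of a maximum spanning tree (MaxST).

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textsc{Maximum Weight Acyclic Subgraph Above MaxST} (\MAS)

\smallskip
\begin{tabular}{@{}lp{0.86\textwidth}@{}}
\emph{Input:} & An instance $\mathcal I=(G,\wt,k)$, where $G$ is a weakly connected digraph on $n$ vertices, $\wt$ assigns weights to its edges, and $k\ge0$ is an integer.\\
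\emph{Task:} & Output an acyclic subgraph of weight at least $\wt(T)+k$, where $T$ is a MaxST of $G$, or decide that there is none.
\end{tabular}
\end{minipage}}
\end{center}

Such a subgraph is called a \emph{solution}.
We write $\MAS(\ZZ_{\ge1})$ or $\MAS(\QQ_{\ge1})$ to indicate the range of $\wt$.
The main results of~\cite{KS} are algorithms with running time $2^{k^{\Oh(1)}}\cdot\polyI$ for the first version and $n^{k^{\Oh(1)}}\cdot\polyI$ for the second.

\subparagraph{Our contribution.}
We reprove both results in the following stronger form.

\begin{theorem}\label{thm:int}
$\MAS(\ZZ_{\ge1})$ can be solved in time $2^{\Oh(k\log k)}\cdot\polyI$.
\end{theorem}

\begin{theorem}\label{thm:rat}
$\MAS(\QQ_{\ge1})$ can be solved in time $n^{\Oh(k)}\cdot\polyI$.
\end{theorem}

The two theorems come from the same algorithm.
Call an integer labeling of the edges \emph{valid} if its sum along every directed cycle is positive.
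The indicator vector of an optimal feedback arc set is valid.
After a shift by a vertex potential, it becomes a valid labeling $z^*$ that vanishes on $T$.
The key point is that we need not find $z^*$: a linear program turns \emph{any} valid labeling $z\le z^*$ into an optimal feedback arc set.

Unless a solution is found by preprocessing, $z^*$ turns out to be very simple.
All but $\Oh(k)$ non-tree edges have label $1$, and for integer weights all labels are $\Oh(k)$ in absolute value.
Hence we can reach a valid $z\le z^*$ by branching on cycles of nonpositive sum, because such cycles have few non-tree edges.

\subparagraph{Related work.}
To our knowledge, the only earlier proofs are those in~\cite{KS}.
For integer weights, that paper contracts the tree to a union of few directed paths and uses exchange arguments along the paths to list candidate sets of deleted tree edges.
It then calls the $2^{\Oh(k^8\log k)}\cdot n^{\Oh(1)}$-time flow-augmentation algorithm for \textsc{Weighted Feedback Arc Set}~\cite{KKPW}.
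For rational weights, it reaches the bound $n^{\Oh(k^4)}$ through the Strong Perfect Graph Theorem, maximum-weight independent sets in perfect graphs, and a recursive construction of constraints that forbid paths.
None of these steps is needed here.

We do take from~\cite{KS} the notions of allowed, blocked and inverse edges and of profit, as well as the idea that many disjoint profitable exchanges add up to a solution.
Two of our lemmas have counterparts there.
Lemma~\ref{lem:allowed} is proved in~\cite{KS} with the better constant $3$, using the Trotter--Moore bound on the dimension of tree posets~\cite{TM}; we give a direct proof with constant $4$.
Lemma~\ref{lem:twice} plays the role of their quadratic bound on shared inverse edges.

Optimizing a cycle-positive labeling over shifts by potentials is a classical idea.
The linear program in Lemma~\ref{lem:round} is a variant of the one used by Leiserson and Saxe for retiming circuits~\cite{LS}.
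The same viewpoint appears in periodic scheduling~\cite{SU}, and in the work of Bessy and Thomass\'e~\cite{BT} and Seb\H{o}~\cite{Sebo} on winding numbers in cyclic orders.
Branching on short negative cycles is used, for example, by B\'erczi et al.~\cite{BGMM}.

\subparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:tools} defines labelings and shows how to turn them into feedback arc sets.
Theorem~\ref{thm:int} is proved in Section~\ref{sec:int}, and Theorem~\ref{thm:rat} is deduced in Section~\ref{sec:rat}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Notation.}
Let $G=(V,E)$. We may assume that $n\ge2$ and that $G$ has no loops.
The edge $uv$ is directed from $u$ to $v$, and a \emph{cycle} is always a simple directed cycle.
We identify subgraphs with their edge sets.
For a function $f$ on edges and a set $Y\subseteq E$, we put $f(Y)=\sum_{e\in Y}f(e)$, and $\chi_Y$ denotes the indicator function of $Y$.
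A \emph{feedback arc set} is a set of edges that meets every cycle.
All weights are rational and at least $1$, so $|Y|\le\wt(Y)$.

A \emph{potential} is a function $\pi\colon V\to\ZZ$. We write $\delta\pi(uv)=\pi(v)-\pi(u)$.
Note that $\delta\pi(C)=0$ for every cycle $C$.
The values of $\delta\pi$ on a spanning tree can be any integers, and they determine $\pi$ up to an additive constant.

\subparagraph{Totally unimodular matrices.}
We use the following standard facts.

\begin{proposition}[{see \cite[Chapters 16 and 19]{Schrijver}}]\label{prop:tu}
The edge--vertex incidence matrix of a digraph is totally unimodular, and appending a unit row or a unit column preserves total unimodularity.
Let $M$ be totally unimodular, $q$ an integer vector and $c$ a rational vector.
If $\min\{c^{\top}x: Mx\ge q\}$ is finite, then an integral optimal $x$ exists and can be found in polynomial time.
\end{proposition}

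\section{Edge types, labelings and their basic properties}\label{sec:tools}

\subsection{Edge types and heights}

Compute a MaxST $T$ and fix it from now on.

\begin{definition}[Edge types and profits, \cite{KS}]
A non-tree edge $b=uv$ is \emph{blocked} if $T$ contains a directed path from $v$ to $u$; this path is denoted by $P_b$.
The other non-tree edges are \emph{allowed}.
Let $B$ and $A$ be the sets of blocked and allowed edges.
For $S\subseteq T$, the set of \emph{inverse edges} and the \emph{profit} of $S$ are
\[
\Inv(S)=\{b\in B: P_b\cap S\neq\emptyset\},\qquad \Profit(S)=\wt(\Inv(S))-\wt(S).
\]
\end{definition}

Since $E$ is the disjoint union of $T$, $A$ and $B$, a feedback arc set $F$ leaves a solution $G-F$ if and only if
\begin{equation}\label{eq:budget}
\wt(F)\le\wt(A)+\wt(B)-k.
\end{equation}

\begin{definition}[Heights]
The \emph{height function} of $S\subseteq T$ is the potential $h_S$ with minimum value $0$ such that $\delta h_S=\chi_S$ on $T$.
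\end{definition}

Summing along $P_b$, we get for every blocked edge $b=uv$ that
\begin{equation}\label{eq:height}
-\delta h_S(b)=h_S(u)-h_S(v)=|P_b\cap S|.
\end{equation}

\subsection{From labelings to feedback arc sets}

\begin{definition}[Valid labelings]
A \emph{labeling} is a function $z\colon E\to\ZZ$.
It is \emph{valid} if $z(C)\ge1$ for every cycle $C$.
A set $F\subseteq E$ \emph{dominates} $z$ if there is a potential $\pi$ such that $z+\delta\pi\le\chi_F$ on every edge.
\end{definition}

A cycle $C$ has between $1$ and $n$ edges, so $z(C)\le0$ holds exactly when $C$ is negative for the lengths $n\cdot z(e)-1$.
Thus, in polynomial time, the Bellman--Ford algorithm either confirms that $z$ is valid or finds a cycle with $z(C)\le0$.

\begin{lemma}\label{lem:round}
Given any weighted digraph with a valid labeling $z$, one can find in polynomial time a feedback arc set $F_z$ such that $\wt(F_z)\le\wt(F)$ for every set $F$ that dominates $z$.
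\end{lemma}

\begin{proof}
Consider the linear program
\[
\text{minimize }\sum_{e}\wt(e)\,y(e)\qquad\text{subject to}\quad y\ge z+\delta\pi,\quad y\ge0,
\]
in the variables $y$ and $\pi$.
It is feasible and bounded.
Its matrix is an incidence matrix with unit columns and unit rows appended, so Proposition~\ref{prop:tu} gives an integral optimum $(y,\pi)$.
Let $F_z=\{e:y(e)\ge1\}$.
Every cycle $C$ satisfies $y(C)\ge z(C)\ge1$ and therefore meets $F_z$.
If $F$ dominates $z$, then $\chi_F$ and a suitable potential form a feasible point.
Hence $\wt(F_z)\le\sum_e\wt(e)y(e)\le\wt(F)$.
\end{proof}

As a first application, we can collect the largest profit in polynomial time.

\begin{lemma}\label{lem:profit}
One can find in polynomial time an acyclic subgraph of weight at least $\wt(T)+\max_{S\subseteq T}\Profit(S)$.
\end{lemma}

\begin{proof}
In the digraph $G-A$, let $z$ be $0$ on $T$ and $1$ on $B$.
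Every cycle of this digraph contains a blocked edge, so $z$ is valid.
For any $S\subseteq T$, the set $F=S\cup(B\setminus\Inv(S))$ satisfies $z+\delta h_S\le\chi_F$ by~\eqref{eq:height}.
Lemma~\ref{lem:round} gives $\wt(F_z)\le\wt(F)=\wt(B)-\Profit(S)$.
Thus $G-A-F_z$ is the required subgraph.
\end{proof}

\section{$\mathsf{FPT}$-algorithm for integer weights}\label{sec:int}

We first bound the allowed edges, then describe the labeling of an optimal solution, and finally search for it.
Among the lemmas, only Lemma~\ref{lem:levels} assumes that the weights are integers.

\subsection{Bounding the allowed edges}

\begin{lemma}\label{lem:allowed}
One can find in polynomial time an acyclic subgraph of weight at least $\wt(T)+\wt(A)/4$.
\end{lemma}

\begin{proof}
Root $T$ anywhere.
Call a tree edge \emph{upward} if it points towards the root, and \emph{downward} otherwise.
List the tree edges in the order in which a depth-first search of the undirected tree first traverses them.
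We define four bijections $\rho\colon T\to\{1,\dots,n-1\}$, called rankings, by making two choices.
The first is whether the upward or the downward edges receive the higher ranks.
The second is whether, within each kind, the ranks increase or decrease along the list.
For each $\rho$, take a potential $\pi$ with $\delta\pi(e)=2^{\rho(e)}$ for all $e\in T$, and let $G_\rho=\{e\in E:\delta\pi(e)>0\}$.
This subgraph is acyclic and contains $T$.
It suffices to show that every allowed edge $uv$ lies in one of the four subgraphs $G_\rho$.

Walk from $u$ to $v$ in the undirected tree.
The walk ascends a \emph{$u$-branch} and then descends a \emph{$v$-branch}, either of which may be empty.
One of the branches entirely precedes the other in our list.
Since $uv$ is not blocked, the walk traverses some edge in its own direction.
Such an edge is an upward edge of the $u$-branch or a downward edge of the $v$-branch.
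Choose the ranking that favors the kind of this edge and, within that kind, its branch.
Then the highest-ranked edge of the walk has the same kind and lies in the same branch, so it is also traversed in its own direction.
Now $\pi(v)-\pi(u)$ is a signed sum of distinct powers of two in which the largest has a plus sign.
Hence $uv\in G_\rho$.
\end{proof}

\begin{definition}[Reduced instances]
An instance is \emph{reduced} if $\wt(A)<4k$ and $\Profit(S)<k$ for every $S\subseteq T$.
\end{definition}

If neither Lemma~\ref{lem:profit} nor Lemma~\ref{lem:allowed} returns a solution, then the instance is reduced.

\subsection{The labeling of an optimal solution}\label{sec:structure}

In this subsection we fix a reduced yes-instance.
Among its minimum-weight feedback arc sets, let $F$ be one with the fewest tree edges.
It satisfies~\eqref{eq:budget}. Put
\[
S=F\cap T,\qquad h=h_S,\qquad H=\max_{v\in V}h(v),\qquad z^*=\chi_F-\delta h .
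\]
The labeling $z^*$ is valid, since $z^*(C)=|F\cap C|$ for every cycle $C$.
By definition, $F$ dominates every labeling $z\le z^*$.
Moreover, $z^*$ vanishes on $T$, and $|z^*(e)|\le H+1$ for all edges $e$.
For a blocked edge $b$, equation~\eqref{eq:height} gives
\[
z^*(b)=\chi_F(b)+|P_b\cap S|\ge1,
\]
because this is the number of edges of $F$ on the cycle $P_b+b$.

The vertices of height $j$ form the \emph{level} $L_j$.
For $0\le j<H$, let $S_j$ be the set of tree edges from $L_j$ to $L_{j+1}$.
These sets partition $S$, and they are nonempty because $T$ is connected.
Every other tree edge stays inside a level.
For a blocked edge $b=uv$, the path $P_b$ climbs from height $h(v)$ to height $h(u)$.
So it contains one edge of each $S_j$ with $h(v)\le j<h(u)$, and no other edge of $S$.

We first show that almost all blocked edges have label exactly $1$.

\begin{lemma}\label{lem:twice}
The set $X=\{b\in B:z^*(b)\ge2\}$ has fewer than $5k$ edges.
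\end{lemma}

\begin{proof}
Let $S'$ be the union of the sets $S_j$ with even $j$, and let $S''=S\setminus S'$.
The edges of $S$ on a path $P_b$ alternate between $S'$ and $S''$.
Therefore, for every $b\in B$,
\[
\chi_{\Inv(S')}(b)+\chi_{\Inv(S'')}(b)+\chi_F(b)=\min\{|P_b\cap S|,2\}+\chi_F(b)\ge\min\{z^*(b),2\}=1+\chi_X(b).
\]
Multiplying by $\wt(b)$ and summing over $B$, we obtain
\[
\wt(B)+\wt(X)\le\Profit(S')+\Profit(S'')+\wt(S)+\wt(F\cap B)<2k+\wt(F).
\]
By~\eqref{eq:budget}, it follows that $|X|\le\wt(X)<k+\wt(A)<5k$.
\end{proof}

Next we show that integer weights keep the labels small.

\begin{lemma}\label{lem:levels}
If all weights are integers, then $H<9k$.
\end{lemma}

\begin{proof}
Let $J$ be the set of indices $j\in\{0,\dots,H-1\}$ such that $L_j$ contains no endpoint of an allowed edge.
Then $H\le|J|+2|A|<|J|+8k$, so it suffices to prove that $|J|<k$.

For $j\in J$, let $B_j$ be the set of blocked edges that enter $L_j$ from outside.
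By~\eqref{eq:height}, such an edge starts at a higher level, and thus $B_j\subseteq\Inv(S_j)$.
We claim that $F'=(F\setminus S_j)\cup B_j$ is a feedback arc set.
A cycle that avoids $S_j$ meets $F\setminus S_j$.
A cycle that uses an edge of $S_j$ leaves $L_j$, so it must also enter $L_j$.
The entering edge is not an allowed edge, so it lies in $S_{j-1}$ or in $B_j$, and hence in $F'$.
This proves the claim.

Since $F'$ has fewer tree edges than $F$, the choice of $F$ implies $\wt(F')>\wt(F)$.
Therefore $\wt(B_j)>\wt(S_j)$, and by integrality $\wt(B_j)-\wt(S_j)\ge1$.
The sets $B_j$ are pairwise disjoint, so
\[
k>\Profit\Big(\bigcup_{j\in J}S_j\Big)\ge\sum_{j\in J}\big(\wt(B_j)-\wt(S_j)\big)\ge|J|.\qedhere
\]
\end{proof}

\subsection{Searching for a valid labeling}

\begin{lemma}\label{lem:search}
There is an algorithm that, given a reduced instance and an integer $R\ge1$, outputs a solution or fails, in time $\big(R\cdot\min\{n,4kR\}\big)^{\Oh(k)}\cdot\polyI$.
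It does not fail on a yes-instance with $H<R$, where $H$ is as in Section~\ref{sec:structure}.
\end{lemma}

\begin{proof}
A \emph{starting labeling} equals $0$ on $T$, equals $1$ on $B$, and takes values in $\{-R,\dots,R\}$ on $A$.
For every starting labeling $z$, we call \texttt{search}$(z,5k)$, defined below.
If no call outputs a solution, the algorithm fails.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\texttt{search}$(z,d)$
\begin{enumerate}
\item If $z$ is valid, compute $F_z$ by Lemma~\ref{lem:round}. If $G-F_z$ is a solution, output it and halt the whole algorithm; otherwise return.
\item If $d=0$, return.
\item Find a cycle $C$ with $z(C)\le0$. For every $b\in C\cap B$ and every $t\in\{2,\dots,R\}$, call \texttt{search}$(z',d-1)$, where $z'$ is $z$ with the label of $b$ changed to $t$.
\end{enumerate}
\end{minipage}}
\end{center}

\noindent\textbf{Correctness.}
Every output is a solution.
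Suppose that we have a yes-instance with $H<R$, so that $|z^*(e)|\le R$ for all edges $e$.
For $Y\subseteq X$, let $z_Y$ be obtained from $z^*$ by lowering the labels of the edges of $Y$ to $1$.
Then $z_X$ is a starting labeling, and $z_\emptyset=z^*$ is valid.

Consider a call on some $z_Y$ that reaches step~3.
Since $z_Y(C)\le0<z^*(C)$, the cycle $C$ contains an edge $b\in Y$.
The branch for this $b$ and $t=z^*(b)$ is a call on $z_{Y\setminus\{b\}}$.
As $|X|<5k$ by Lemma~\ref{lem:twice}, the algorithm reaches a valid labeling $z=z_Y$, unless it outputs a solution earlier.
We have $z\le z^*$, so $F$ dominates $z$, and Lemma~\ref{lem:round} gives $\wt(F_z)\le\wt(F)$.
Thus $G-F_z$ is a solution.

\medskip\noindent\textbf{Running time.}
There are at most $(2R+1)^{4k}$ starting labelings, and the recursion depth is at most $5k$.
Every labeling that occurs is $0$ on $T$, at least $1$ on $B$, and at least $-R$ on $A$.
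So the cycle in step~3 satisfies
\[
0\ge z(C)\ge|C\cap B|-R\,|A|.
\]
Hence $|C\cap B|\le\min\{n,4kR\}$, and each call makes at most $R\cdot\min\{n,4kR\}$ recursive calls.
Each individual step takes polynomial time.
\end{proof}

\subsection{Assembling the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Apply Lemmas~\ref{lem:profit} and~\ref{lem:allowed}, and stop if either returns a solution.
Otherwise the instance is reduced, and we apply Lemma~\ref{lem:search} with $R=9k$.
By Lemma~\ref{lem:levels}, it fails only on no-instances.
The running time is $2^{\Oh(k\log k)}\cdot\polyI$.
\end{proof}

\section{$\mathsf{XP}$-algorithm for rational weights}\label{sec:rat}

For rational weights, we replace Lemma~\ref{lem:levels} by the trivial bound on the number of levels.

\begin{proof}[Proof of Theorem~\ref{thm:rat}]
Run the same algorithm with $R=n$.
In a reduced yes-instance we have $H\le|S|\le n-1$, so the search of Lemma~\ref{lem:search} fails only on no-instances.
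The running time is $n^{\Oh(k)}\cdot\polyI$.
\end{proof}

\section{Conclusion}

The maximality of $T$ was never used.
Both theorems therefore hold above the weight of any spanning tree supplied with the input.

For rational weights, the exchanges in Lemma~\ref{lem:levels} may gain arbitrarily little, and our bound on the number of levels breaks down.
The following question of~\cite{KS} remains open.

\begin{problem}
Does $\MAS(\QQ_{\ge1})$ admit an $\mathsf{FPT}$-algorithm parameterized by $k$?
\end{problem}

For integer weights, the factor $\log k$ in the exponent comes both from guessing labels and from branching on cycles.

\begin{problem}
Can $\MAS(\ZZ_{\ge1})$ be solved in time $2^{\Oh(k)}\cdot\polyI$?
\end{problem}

\end{document}
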